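\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Ibcl}{\mathbf{I}^{\rm CL}}
\newcommand{\Ibc}{\mathbf{I}^{\rm C}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}

\begin{document}

\title{Commuting-Liftable Subgroups of Galois Groups: A Short Proof}
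\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a field with enough roots of unity, Topaz showed how to find inertia and decomposition groups in the maximal $\ell^n$-abelian Galois group from the relations in the $\ell^N$-abelian-by-central Galois group, with $N$ exponentially large in $n$.
We give a short proof of his theorems which works for all $N \geq 4n-3$ and quotes nothing from the theory of rigid elements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A valuation forces relations in Galois groups, because tame inertia commutes with the decomposition group up to the cyclotomic character.
The \emph{local theory} of birational anabelian geometry argues in the other direction, from relations to valuations.
For abelian-by-central Galois groups with coefficients in $\Z/\ell^n$ or $\Z_\ell$, this theory is due to Topaz \cite{Top}, following work of Bogomolov and Tschinkel.
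The purpose of this paper is to give a much shorter proof of his two main theorems.

\medskip
\noindent{\bf Summary of Main Theorems. }{\it Theorems 1 and 2 of \cite{Top} hold with $\mathbf{R}(n) = 4n-3$.
The Main Theorem of C-pairs, on which they rest, holds with the bound $2n-1$, and that bound is sharp.}

\subsection{Overview}

Let $f,g : K^\times/\pm 1 \to \Z/\ell^N$ be characters of a field $K$ such that $f(x)g(1-x) = f(1-x)g(x)$ for all $x \neq 0,1$.
The central problem is to produce a valuation from this identity.
Bogomolov \cite{Bog} and Bogomolov--Tschinkel \cite{BT} observed that $\Psi = (f,g)$ then sends $s$, $t$ and $s+t$ to collinear points.
They solved the problem with $\Z_\ell$-coefficients for fields containing an algebraically closed subfield.
With $\Z/\ell$-coefficients, it was treated by Koenigsmann \cite{Koe} and Efrat \cite{Efr} using the rigid elements of Ware \cite{War} and Arason--Elman--Jacob \cite{AEJ}.

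The general solution in \cite[\S 11]{Top} follows the values of $\Psi$ on elements $i+jx+ky$ through a long induction, and then applies \cite[Theorem 2.16]{AEJ}.
Every step of the induction loses some $\ell$-adic precision, which is why the resulting bound is exponential.
The shortest later account we know, \cite[Theorem 2.6]{TopCoh}, is restricted to the coefficients $\Z/\ell$ and $\Z_\ell$.
It still relies on \cite{AEJ}, and on a version of the induction given in \cite[Theorem A.9]{TopTor}.

We work multiplicatively instead.
Suppose that $\Psi$ is surjective modulo $\ell$, and define a scalar $\varphi(x)$, where possible, by
\[ \Psi(1-x) = \varphi(x) \cdot \Psi(1-x^{-1}). \]
This scalar is never $1$ modulo $\ell$.
On the other hand, Menelaus' theorem says that $\varphi(xy) = \varphi(x)\varphi(y)$ when $\Psi(x),\Psi(y)$ form a basis.
Fermat's little theorem makes these two facts incompatible unless $\varphi(x)$ or $\varphi(y)$ is zero.
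This observation replaces the induction.
It loses no precision, and it allows us to write down a valuation ring directly, with no exceptional case at $\ell = 2$.
If $\Psi$ is not surjective modulo $\ell$, we divide by its elementary divisors, and this is the only source of the bound $2n-1$.

\subsection{Notation}

We keep the notation of \cite{Top}.
Fix a prime $\ell$, let $\Nbar = \{1,2,\ldots,\infty\}$, and put $R_n = \Z/\ell^n$ for finite $n$ and $R_\infty = \Z_\ell$.
We read $\ell^\infty$ as $0$ in $\Z_\ell$.
Subgroups of profinite groups are closed, and ``cyclic'' means procyclic.

A valuation $v$ has valuation ring $\Oc_v$, maximal ideal $\mf_v$, value group $\Gamma_v$ and residue field $k(v)$.
We put $U_v = \Oc_v^\times$ and $U_v^1 = 1+\mf_v$.
We write $v \leq w$ if $w$ refines $v$, in which case
\[ U_v^1 \subset U_w^1 \subset U_w \subset U_v. \]
The coarsenings of a valuation form a chain.
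Any non-empty chain $(v_i)_i$ has an infimum, with units $\bigcup_i U_{v_i}$, and a supremum, with units $\bigcap_i U_{v_i}$ and principal units $\bigcup_i U^1_{v_i}$.

Let $K$ be a field with $\Char K \neq \ell$ and $\mu_{2\ell^n} \subset K$, and let $\Gc_K$ be its maximal pro-$\ell$ Galois group.
With $\Gc_K^{(2,n)} = [\Gc_K,\Gc_K] \cdot \Gc_K^{\ell^n}$ and $\Gc_K^{(3,n)} = [\Gc_K,\Gc_K^{(2,n)}] \cdot (\Gc_K^{(2,n)})^{\ell^n}$, put
\[ \Gc_K^{a,n} = \Gc_K/\Gc_K^{(2,n)} = \Gal(K^{a,n}|K), \qquad \Gc_K^{c,n} = \Gc_K/\Gc_K^{(3,n)}. \]
The fixed field of $D \leq \Gc_K^{a,n}$ is denoted by $K_D$.
For $N \geq n$ and for an extension $L|K$, the natural maps $\Gc_K^{a,N} \to \Gc_K^{a,n}$ and $\Gc_L^{a,n} \to \Gc_K^{a,n}$ are written $\sigma \mapsto \sigma_n$ and $\sigma \mapsto \sigma_K$.

If $\tilde\sigma,\tilde\tau \in \Gc_K^{c,n}$ lift $\sigma,\tau \in \Gc_K^{a,n}$, then the central elements $[\sigma,\tau] = \tilde\sigma^{-1}\tilde\tau^{-1}\tilde\sigma\tilde\tau$ and $\sigma^\beta = \tilde\sigma^{2\ell^n}$ are independent of the lifts.
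One calls $\sigma,\tau$ a {\bf CL-pair} if $[\sigma,\tau] \in \langle \sigma^\beta,\tau^\beta \rangle$.
For $A \leq \Gc_K^{a,n}$, let $\Ibcl(A)$ be the set of elements of $A$ which form a CL-pair with every element of $A$.
If $\Ibcl(A) = A$, then $A$ is a {\bf CL-group}.

The inertia and decomposition groups of $v$ in $\Gc_K^{a,n}$ are $T_v^n \leq Z_v^n$.
Their {\bf minimized} versions are
\[ I_v^n = \Gal\big(K^{a,n}|K(\sqrt[\ell^n]{U_v})\big) \ \leq \ D_v^n = \Gal\big(K^{a,n}|K(\sqrt[\ell^n]{U_v^1})\big). \]
The set $\Vc_{K,n}$ consists of the valuations $v$ of $K$ with the following properties.
\begin{enumerate}
\item[(V1)] The only $\ell$-divisible convex subgroup of $\Gamma_v$ is the trivial one.
\item[(V2)] If $w \geq v$ and $D_w^n = D_v^n$, then $I_w^n = I_v^n$.
\item[(V3)] The group $k(v)^\times/\ell$ is not cyclic.
\end{enumerate}
The set $\Vc'_{K,n}$ is defined in the same way, with both $v$ and $w$ restricted to residue characteristic $\neq \ell$.
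In \cite{Top}, condition (V3) is stated for $k(v)^\times/\ell^n$ (the $\ell$-adic completion if $n = \infty$), and for $\Gc_{k(v)}^{a,n}$ in the case of $\Vc'_{K,n}$.
These forms agree with ours by Nakayama's lemma and Kummer theory.

\subsection{Main Results of the Paper}

The next two statements are Theorems 1 and 2 of \cite{Top}.
There they are proved for $N \geq \mathbf{R}(n)$, where $\mathbf{R}(n) \geq 6n-5$ grows like $n\ell^{18n}$.
Our hypothesis $N \geq 4n-3$ includes that range, and in particular the cases $n = N = 1$ and $n = N = \infty$.

\begin{thm}
\label{thm:one}
Let $n,N \in \Nbar$ satisfy $N \geq 4n-3$, and let $K$ be a field of characteristic $\neq \ell$ containing $\mu_{2\ell^N}$.
\begin{enumerate}
\item A subgroup $D \leq \Gc_K^{a,n}$ has the form $D'_n$ for a CL-group $D' \leq \Gc_K^{a,N}$ if and only if $K$ has a valuation $v$ with $D \leq D_v^n$ and $D/(D \cap I_v^n)$ cyclic.
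\item Subgroups $I \leq D \leq \Gc_K^{a,n}$ have the form $I = I_v^n$, $D = D_v^n$ with $v \in \Vc_{K,n}$ if and only if:
\begin{enumerate}
\item some $D' \leq \Gc_K^{a,N}$ satisfies $D'_n = D$ and $(\Ibcl(D'))_n = I$;
\item whenever $E' \leq \Gc_K^{a,N}$ satisfies $D \leq E'_n$ and $I \leq (\Ibcl(E'))_n$, both inclusions are equalities;
\item $D$ is not a CL-group.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:two}
Let $n$, $N$ and $K$ be as in Theorem \ref{thm:one}.
\begin{enumerate}
\item A subgroup $D \leq \Gc_K^{a,n}$ has the form $(D'_n)_K$ for a CL-group $D' \leq \Gc_{K_D}^{a,N}$ if and only if $K$ has a valuation $v$ with $\Char k(v) \neq \ell$, $D \leq Z_v^n$ and $D/(D \cap T_v^n)$ cyclic.
\item If $\Gc_K^{a,n}$ is not a CL-group, then some $v \in \Vc_{K,n}$ with $\Char k(v) \neq \ell$ satisfies $T_v^n = (\Ibcl(\Gc_K^{a,N}))_n$ and $Z_v^n = \Gc_K^{a,n}$.
\item Let $v \in \Vc_{K,n}$, $I = I_v^n$ and $D = D_v^n$.
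Then $\Char k(v) \neq \ell$ if and only if there are $D' \leq \Gc_{K_D}^{a,N}$ and $I' \leq \Ibcl(D')$ with $(I'_n)_K = I$ and $(D'_n)_K = D$.
In that case $I = T_v^n$ and $D = Z_v^n$.
\item Subgroups $I \leq D \leq \Gc_K^{a,n}$ have the form $I = T_v^n$, $D = Z_v^n$ with $v \in \Vc'_{K,n}$ if and only if:
\begin{enumerate}
\item some $D' \leq \Gc_{K_D}^{a,N}$ satisfies $(D'_n)_K = D$ and $((\Ibcl(D'))_n)_K = I$;
\item whenever $D \leq E \leq \Gc_K^{a,n}$ and $E' \leq \Gc_{K_E}^{a,N}$ satisfy $(E'_n)_K = E$ and $I \leq ((\Ibcl(E'))_n)_K$, one has $D = E$ and $I = ((\Ibcl(E'))_n)_K$;
\item $D$ is not a CL-group.
\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{A Guide Through the Paper}

Part \ref{part:C} states the Main Theorem of C-pairs and draws its consequences for groups of characters.
Part \ref{part:galois} identifies C-pairs with CL-pairs by means of a formula for the commutator.
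Part \ref{part:proofs} deduces Theorems \ref{thm:one} and \ref{thm:two}.
Part \ref{part:main} proves the Main Theorem of C-pairs.
It contains the main new argument, and can be read directly after \S\ref{sec:cpairs}.

We assume Kummer theory, basic group cohomology \cite{NSW} and basic valuation theory \cite{EP}.
The only deeper input is the Merkurjev--Suslin theorem, which is also used in \cite{Top}; it plays no part in the construction of valuations.
No result of \cite{Top} is assumed.
However, the reduction to C-pairs is Topaz's strategy, and so is the use of approximation and cancellation in \S\ref{sec:comparable}.
Lemmas \ref{lem:easy}, \ref{lem:approx}, \ref{lem:wild}, \ref{lem:levels} and \ref{lem:hilbert}, Proposition \ref{prop:descent}, and the maximality arguments of \S\ref{sec:detect} are adapted from his paper and are proved again here.

\part{C-groups and Valuations}
\label{part:C}

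\section{Main Theorem of C-Pairs}
\label{sec:cpairs}

For an arbitrary field $K$, let $\Gc_K^a(n) = \Hom(K^\times/\pm 1,R_n)$, a pro-$\ell$ group under pointwise convergence.
Reduction of coefficients and restriction to a subfield are again written $f \mapsto f_n$ and $f \mapsto f_K$.
Let $I_v(n) \leq D_v(n)$ be the subgroups of characters vanishing on $U_v$ and on $U_v^1$, respectively.
Thus $v \leq w$ implies
\[ I_v(n) \leq I_w(n) \leq D_w(n) \leq D_v(n). \]
We say that $A \leq \Gc_K^a(n)$ is {\bf cyclic at $v$} if $A/(A \cap I_v(n))$, which is the restriction of $A$ to $U_v$, is cyclic.
This property passes to refinements of $v$.

\begin{defn}
Two elements $f,g \in \Gc_K^a(n)$ form a {\bf C-pair} if
\[ f(x)g(1-x) = f(1-x)g(x) \quad \text{for all } x \in K \smallsetminus \{0,1\}. \]
For $A \leq \Gc_K^a(n)$, the elements of $A$ which form a C-pair with every element of $A$ make up a subgroup $\Ibc(A)$.
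If $\Ibc(A) = A$, then $A$ is a {\bf C-group}.
\end{defn}

\begin{lem}
\label{lem:easy}
For every valuation $v$, one has $I_v(n) \leq \Ibc(D_v(n))$.
A subgroup of $D_v(n)$ which is cyclic at $v$ is a C-group.
\end{lem}
\begin{proof}
Let $f \in I_v(n)$, $g \in D_v(n)$ and $x \neq 0,1$.
If $x$ or $1-x$ lies in $\mf_v$, then $f$ and $g$ vanish on the other one.
If $v(x) < 0$, then each of $f,g$ takes equal values at $x$ and $1-x$.
Otherwise $x$ and $1-x$ are units, and $f$ vanishes on both.
So $f,g$ form a C-pair.
The second assertion follows because the C-pair identity is bilinear and alternating in $f,g$.
\end{proof}

\begin{thm}[The Main Theorem of C-pairs]
\label{thm:pairs}
Let $K$ be any field, let $N \geq 2n-1$, and let $f,g \in \Gc_K^a(N)$ form a C-pair.
Then $K$ has a valuation $v$ such that $\langle f_n,g_n \rangle$ is contained in $D_v(n)$ and is cyclic at $v$.
\end{thm}

The proof is given in \S\ref{sec:proof}.

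\begin{remark}
The bound $2n-1$ is sharp.
Suppose that $n \leq N \leq 2n-2 < \infty$, and take $K = \mathbb{C}(t)$.
The characters $f = \ell^{n-1}\ord_{t=0}$ and $g = \ell^{n-1}\ord_{t=1}$ form a C-pair in $\Gc_K^a(N)$, since all products of their values vanish.
Multiplication by $\ell^{n-1}$ embeds $R_1$ in $R_n$.
So, by Lemma \ref{lem:easy}, a valuation as in Theorem \ref{thm:pairs} would make $\ord_{t=0},\ord_{t=1}$ a C-pair in $\Gc_K^a(1)$, and this fails at $x = t$.
The same example shows that Theorem \ref{thm:one} requires $N \geq 2n-1$.
We do not claim that $4n-3$ is sharp.
\end{remark}

\section{C-Centers and Comparable Valuations}
\label{sec:comparable}

In this section we combine the valuations which Theorem \ref{thm:pairs} attaches to different pairs.

\begin{lem}
\label{lem:approx}
If $v,w$ are incomparable valuations with finest common coarsening $u$, then $D_v(n) \cap D_w(n) \leq I_u(n)$.
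\end{lem}
\begin{proof}
The valuations induced by $v,w$ on $k(u)$ are non-trivial and independent.
By the approximation theorem, every element of $k(u)^\times$ is the product of a principal unit for the first and a principal unit for the second.
Hence $U_u = U_v^1 \cdot U_w^1$.
\end{proof}

\begin{lem}
\label{lem:centralizer}
Let $N \geq 4n-3$ and $f \in \Gc_K^a(N)$.
There is a valuation $v_f$ such that, for every $g \in \Gc_K^a(N)$ forming a C-pair with $f$, the group $\langle f_n,g_n \rangle$ is contained in $D_{v_f}(n)$ and is cyclic at $v_f$.
\end{lem}
\begin{proof}
Put $m = 2n-1$, so that $N \geq 2m-1$.
For each such $g$, Theorem \ref{thm:pairs} gives a valuation $u_g$ such that $\langle f_m,g_m \rangle$ lies in $D_{u_g}(m)$ and is cyclic at $u_g$.
If $f_n \in I_{u_g}(n)$, replace $u_g$ by the infimum of its coarsenings $u$ with $f_n \in I_u(n)$.
In all cases we then have:
\begin{enumerate}
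\item[(i)] $f_m,g_m \in D_{u_g}(m)$;
\item[(ii)] $f_n \in I_{u_g}(n)$, or $\langle f_m,g_m \rangle$ is cyclic at $u_g$;
\item[(iii)] $f_n \notin I_u(n)$ for every $u < u_g$.
\end{enumerate}
By (i), (iii) and Lemma \ref{lem:approx}, the $u_g$ form a chain.
Let $v = v_f$ be its supremum.
Then $f_m \in D_v(m)$ by (i), and each $\langle f_n,g_n \rangle$ is cyclic at $v$ by (ii).

It remains to show that $g_n$ vanishes on $U_v^1$, which is clear if $u_g = v$.
Otherwise $u_g < u_h$ for some $h$, so $f_n \notin I_{u_g}(n)$ by (iii).
By (ii), on $U_{u_g}$ we have either $g_m = cf_m$, or $f_m = cg_m$ with $c_n \neq 0$.
Let $x \in U_v^1 \subset U_{u_g}$, so that $f_m(x) = 0$.
In the first case $g_m(x) = 0$.
In the second case $cg_m(x) = 0$ in $R_{2n-1}$, which forces $g_n(x) = 0$ because $c_n \neq 0$.
\end{proof}

\begin{thm}
\label{thm:groups}
Let $K$ be any field, $N \geq 4n-3$ and $D' \leq \Gc_K^a(N)$.
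Put $D = D'_n$ and $I = (\Ibc(D'))_n$.
Then there is a valuation $v$ with $D \leq D_v(n)$ such that
\[ I \leq I_v(n) \quad \text{or} \quad D \text{ is cyclic at } v. \]
The first alternative holds if $D$ is not a C-group, and the second holds if $D'$ is a C-group.
\end{thm}
\begin{proof}
For every $f \in \Ibc(D')$, Lemma \ref{lem:centralizer} gives $D \leq D_{v_f}(n)$.

\smallskip
\noindent{\bf Case:} $f_n \notin I_{v_f}(n)$ for some $f \in \Ibc(D')$.

Take $v = v_f$, and choose $x \in U_v$ such that $f_n(x)$ divides every value of $f_n$ on $U_v$.
Then $f_n(x) \neq 0$.
Suppose that $g \in D$ vanishes at $x$.
On $U_v$, one of $f_n,g$ is a multiple of the other, so necessarily $g = cf_n$ there.
Since $cf_n(x) = 0$, the character $g$ vanishes on $U_v$.
Thus evaluation at $x$ embeds $D/(D \cap I_v(n))$ in $R_n$, and $D$ is cyclic at $v$.

\smallskip
\noindent{\bf Case:} $f_n \in I_{v_f}(n)$ for all $f \in \Ibc(D')$.

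If the $v_f$ form a chain, their supremum $v$ satisfies $I \leq I_v(n)$ and $D \leq D_v(n)$.
If not, Lemma \ref{lem:approx} gives a valuation $v$ with $D \leq I_v(n)$.

\smallskip
The last assertion follows from Lemma \ref{lem:easy}, and from the fact that $I = D$ when $D'$ is a C-group.
\end{proof}

\section{Restricting the Characteristic}

For a valuation $w$ of a field of characteristic $\neq \ell$, let $w^\circ$ be the valuation with ring $\Oc_w[1/\ell]$.
It is the finest coarsening of $w$ with residue characteristic $\neq \ell$.
Its unit group is generated by $U_w$ and the elements $x$ with $0 < w(x) \leq w(\ell)$.

\begin{lem}
\label{lem:wild}
Let $(L,w)$ be a valued field with $\Char L \neq \ell$, let $q = \ell^m$ with $m$ finite, and let $0 < w(x) \leq w(\ell)$.
If $1+x \in L^{\times q} \cdot (1+\ell\mf_w)$, then $w(x) \in q\Gamma_w$.
\end{lem}
\begin{proof}
Write $1+x \in (1+y)^q(1+\ell\mf_w)$.
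The residue of $1+y$ is a $q$-th root of unity in characteristic $\ell$, so $y \in \mf_w$.
Expanding gives $x \equiv y^q$ modulo $\ell\mf_w$.
As $w(x) \leq w(\ell)$, we get $w(x) = q\,w(y)$.
\end{proof}

\begin{prop}
\label{prop:descent}
Let $\Char K \neq \ell$ and $D \leq \Gc_K^a(n)$.
Let $L|K$ be an extension in which every element of $K^\times$ killed by $D$ is an $\ell^m$-th power for all finite $m \leq n$.
If $w$ is a valuation of $L$ with $D \leq D_w(n)_K$, then $v = (w|_K)^\circ$ satisfies $D \leq D_v(n)$ and $I_w(n)_K \leq I_v(n)$.
\end{prop}
\begin{proof}
Put $u = w|_K$.
The group $D$ kills $U_u^1$, and hence $U_v^1$.
If $x \in K$ and $0 < u(x) \leq u(\ell)$, then $D$ kills $1+x$, so Lemma \ref{lem:wild} gives $w(x) \in \ell^m\Gamma_w$ for all finite $m \leq n$.
Therefore $I_w(n)$ kills all such $x$.
It also kills $U_u$, and hence $U_v$.
\end{proof}

\section{Detecting $D_v(n)$ and $I_v(n)$}
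\label{sec:detect}

In this section $n \leq N$, $\Char K \neq \ell$ and $\mu_{2\ell^N} \subset K$.
Fix compatible generators of $\mu_{\ell^m}$ for the finite $m \leq N$.
For each $m \leq N$, Kummer theory then identifies $\Gc_K^{a,m}$ with $\Hom(K^\times,R_m) = \Gc_K^a(m)$, and identifies $I_v^m, D_v^m$ with $I_v(m), D_v(m)$.
The same holds over extensions of $K$, compatibly with reduction and restriction.

\subsection{Changing the Level}

\begin{lem}
\label{lem:levels}
Let $v \leq w$ be valuations of $K$.
\begin{enumerate}
\item For $m \leq m' \leq N$, the maps $I_v(m') \to I_v(m)$ and $D_v(m') \to D_v(m)$ are onto.
\item One has $I_v(n) = I_w(n)$ if and only if the convex subgroup $U_v/U_w$ of $\Gamma_w$ is $\ell$-divisible.
\item If $D_v(1) = D_w(1)$, then $U_w^1/U_v^1$ is $\ell$-divisible, and so $D_v(n) = D_w(n)$.
\item If {\rm (V3)} holds for $v$, then $D_v(1)$ is not cyclic at $v$. If it fails, then $D_v(n)$ is cyclic at $v$.
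\end{enumerate}
\end{lem}
\begin{proof}
Let $U$ be the group of units, or of principal units, of any valuation.
Then
\begin{equation}
\label{eq:roots}
y^\ell \in U \ \Longrightarrow \ y \in \mu_\ell \cdot U.
\end{equation}
For units this is clear, and for principal units it follows by factoring $y^\ell-1$.

(1) Let $m < N$, so that $\mu_\ell \subset K^{\times\ell^m}$.
By \eqref{eq:roots}, the $\ell$-th power map $K^\times/UK^{\times\ell^m} \to K^\times/UK^{\times\ell^{m+1}}$ is injective.
Its Pontryagin dual is reduction from level $m+1$ to level $m$, which is therefore onto.
Now iterate, passing to the limit if $m' = \infty$.

(2) If $I_v(n) = I_w(n)$, then $I_v(1) = I_w(1)$ by (1).
Hence $U_v \subset U_wK^{\times\ell}$, and so $U_v = U_w \cdot (U_v)^\ell$.
Conversely, an $\ell$-divisible group has no non-zero homomorphism to $R_n$.

(3) The hypothesis gives $U_w^1 \subset U_v^1K^{\times\ell}$, so $U_w^1 = U_v^1 \cdot (U_w^1)^\ell$ by \eqref{eq:roots}.

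(4) Since $\Gamma_v$ is torsion-free, $k(v)^\times/\ell$ embeds in $K^\times/U_v^1K^{\times\ell}$.
Thus $D_v(1)$ restricts onto the dual of $k(v)^\times/\ell$, which proves the first assertion.
If $k(v)^\times/\ell$ is generated by the class of $x$, then evaluation at $x$ embeds $\Hom(k(v)^\times,R_n)$ in $R_n$, which proves the second.
\end{proof}

\subsection{The sets $\Vc_{K,n}$ and $\Vc'_{K,n}$}

We treat both sets at once.
Either let $\Ac$ be the set of all valuations of $K$ and $\Vc = \Vc_{K,n}$, or let $\Ac$ be the set of those with residue characteristic $\neq \ell$ and $\Vc = \Vc'_{K,n}$.
In both cases $\Ac$ is closed under coarsening.
We order pairs of subgroups by inclusion in each component, and put $p(v) = (I_v(n),D_v(n))$.

\begin{prop}
\label{prop:V}
Let $v \in \Vc$.
\begin{enumerate}
\item The group $D_v(n)$ is not a C-group.
\item If $w \in \Ac$ and $p(v) \leq p(w)$, then $v \leq w$ and $p(v) = p(w)$.
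\end{enumerate}
\end{prop}
\begin{proof}
We use Lemma \ref{lem:levels} throughout.
The group $D_v(1)$ is not cyclic at $v$.
In particular $D_v(1) \neq I_v(1)$, so by Lemma \ref{lem:approx} every $w$ with $D_v(1) \leq D_w(1)$ is comparable to $v$.

\smallskip
\noindent{\bf Proof of (1):}
Suppose that $D_v(n)$ is a C-group.
Then so is its image $D_v(1)$.
Theorem \ref{thm:groups}, with both levels equal to $1$, gives a valuation $w$ such that $D_v(1)$ lies in $D_w(1)$ and is cyclic at $w$.
This excludes $w \leq v$.
Hence $v \leq w$ and $D_v(1) = D_w(1)$, and it follows that $D_v(n) = D_w(n)$.

If $w \notin \Ac$, then $\Char k(v) \neq \ell$, so $v \leq w^\circ \leq w$ and $\mf_v = \ell\mf_v \subset \ell\mf_w$.
Since $U_w^1 \subset K^{\times\ell}U_v^1$, Lemma \ref{lem:wild} with $q = \ell$ shows that $I_w(1) = I_{w^\circ}(1)$.
Replacing $w$ by $w^\circ$, we may thus assume that $w \in \Ac$.

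Now (V2) gives $I_v(n) = I_w(n)$, and so $I_v(1) = I_w(1)$.
Then $D_v(1)$ is cyclic at $v$, a contradiction.

\smallskip
\noindent{\bf Proof of (2):}
Reducing modulo $\ell$ gives $D_v(1) \leq D_w(1)$, so $v$ and $w$ are comparable.
If $w \leq v$, then $I_w(n) = I_v(n)$, and (V1) forces $w = v$.
Thus $v \leq w$ in any case.
Hence $D_w(n) = D_v(n)$, and (V2) gives $I_w(n) = I_v(n)$.
\end{proof}

\begin{thm}
\label{thm:maximal}
Let $\Pc$ be a set of pairs $(I,D)$ with $I \leq D \leq \Gc_K^a(n)$.
Assume that:
\begin{enumerate}
\item[(i)] for each $w \in \Ac$, some member of $\Pc$ is $\geq p(w)$;
\item[(ii)] if $(I,D) \in \Pc$ and $D$ is not a C-group, then $(I,D) \leq p(w)$ for some $w \in \Ac$.
\end{enumerate}
Then the pairs $p(v)$ with $v \in \Vc$ are exactly the maximal members $(I,D)$ of $\Pc$ for which $D$ is not a C-group.
\end{thm}
\begin{proof}
Let $(I,D)$ be such a maximal member.
By (i),
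\begin{equation}
\label{eq:max}
w \in \Ac \ \text{ and } \ (I,D) \leq p(w) \ \Longrightarrow \ (I,D) = p(w).
\end{equation}
By (ii) there is such a $w$.
Divide $\Gamma_w$ by its largest $\ell$-divisible convex subgroup to obtain a coarsening $v$ satisfying (V1).
Then $p(w) \leq p(v)$ by Lemma \ref{lem:levels}(2).
Now \eqref{eq:max} gives both $(I,D) = p(v)$ and (V2).
If (V3) failed, $D$ would be a C-group by Lemmas \ref{lem:levels}(4) and \ref{lem:easy}.
Hence $v \in \Vc$.

Conversely, let $v \in \Vc$, so that $D_v(n)$ is not a C-group.
If $(J,E) \in \Pc$ and $p(v) \leq (J,E)$, then (ii) gives $w \in \Ac$ with $p(v) \leq (J,E) \leq p(w)$.
By Proposition \ref{prop:V}(2), $(J,E) = p(v)$.
Such a pair $(J,E)$ exists by (i), so $p(v)$ belongs to $\Pc$ and is maximal there.
\end{proof}

\part{Milnor K-theory and Galois Theory}
\label{part:galois}

\section{CL-Pairs and C-Pairs}

The following is the comparison theorem of \cite[\S 7]{Top}.
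Its cohomological ingredients are well known; compare \cite[\S 3.9]{NSW}, \cite{EM} and \cite{TopABC}.
We use them to compute $[\sigma,\tau]$ directly, which avoids choosing a free presentation adapted to $\sigma,\tau$.

\begin{thm}
\label{thm:CL}
Let $\Char K \neq \ell$ and $\mu_{2\ell^n} \subset K$.
Two elements $\sigma,\tau$ of $\Gc_K^{a,n} = \Gc_K^a(n)$ form a CL-pair if and only if they form a C-pair.
\end{thm}
\begin{proof}
First let $n$ be finite, put $q = \ell^n$, and let $\zeta$ be the chosen generator of $\mu_q$.
Let $G$ be the absolute Galois group of $K$, put $A = \Gc_K^{a,n}$, and let $B$ be the kernel of $\Gc_K^{c,n} \to A$, written additively.
All cohomology has coefficients in $\Z/q$.
For $x \in K^\times$, let $\chi_x \in H^1(A)$ be the character $\sigma \mapsto \sigma(x)$.
Let $\delta : H^1 \to H^2$ be the Bockstein map of $\Z/q^2 \to \Z/q$.

A normalized $2$-cocycle $\xi$ defines a central extension of $A$ by $\Z/q$.
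In that extension, lifts of $\sigma,\tau$ have commutator $\xi(\sigma,\tau)-\xi(\tau,\sigma)$, and a lift of $\sigma$ has $q$-th power $\sum_{i=0}^{q-1}\xi(i\sigma,\sigma)$.
This gives the following table.
\[
\begin{array}{c|c|c}
\xi & \text{commutator} & q\text{-th power} \\ \hline
\chi_x \cup \chi_y & \sigma(x)\tau(y)-\tau(x)\sigma(y) & \binom{q}{2}\sigma(x)\sigma(y) \\
\delta\chi_z & 0 & \sigma(z)
\end{array}
\]

These classes generate $H^2(A)$.
Indeed, $K^\times/q$ is a direct sum of cyclic groups, and its elements of order $\ell$ are $(q/\ell)$-th powers because $\mu_q \subset K$.
So $A$ is a product of copies of $\Z/q$, and any class is inflated from a finite subproduct.
There we can subtract cup products to make the lifts of a basis commute, and then Bocksteins to make their $q$-th powers trivial.
The resulting extension splits.

Next we determine the kernel $W$ of the inflation map $H^2(A) \to H^2(G)$.
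Given $z \in K^\times$, choose $\rho$ and $t$ with $\rho^q = \zeta$ and $t^{q^2} = z$, and define $c : G \to \Z/q^2$ by $g \cdot t = \rho^{c(g)}t$.
Then $c$ lifts $\chi_z$, and $c(gh) = c(g) + (1+q\chi_\zeta(g))\,c(h)$.
This says that $\delta\chi_z + \chi_\zeta \cup \chi_z \in W$.
Modulo these classes, every element of $H^2(A)$ is a sum of cup products.
By the Merkurjev--Suslin theorem \cite{MS}, the kernel of the cup product $K^\times/q \otimes K^\times/q \to H^2(G)$ is generated by the tensors $x \otimes (1-x)$.
Therefore $W$ is generated by the classes
\[ \xi_x = \chi_x \cup \chi_{1-x} \quad (x \neq 0,1), \qquad \eta_z = \delta\chi_z + \chi_\zeta \cup \chi_z \quad (z \neq 0). \]

By the definition of $\Gc_K^{c,n}$, the $G$-invariant characters $\ker(G \to A) \to \Z/q$ are the characters of $B$.
The five-term exact sequence thus identifies $\Hom(B,\Z/q)$ with $W$, by pushing out the extension $\Gc_K^{c,n}$.
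So $\xi_x$ and $\eta_z$ may be viewed as characters of $B$, and together they separate its points.
Since $2\binom{q}{2} = 0$ in $\Z/q$, the table gives
\begin{align*}
\xi_x([\sigma,\tau]) &= \sigma(x)\tau(1-x)-\tau(x)\sigma(1-x), & \xi_x(\sigma^\beta) &= 0, \\
\eta_z([\sigma,\tau]) &= \sigma(\zeta)\tau(z)-\tau(\zeta)\sigma(z), & \eta_z(\sigma^\beta) &= 2\sigma(z).
\end{align*}
The first line shows that a CL-pair is a C-pair.
Conversely, let $\sigma,\tau$ be a C-pair, and write $\zeta = \theta^2$ with $\theta \in \mu_{2q}$.
Then
\begin{equation}
\label{eq:commutator}
[\sigma,\tau] = \sigma(\theta) \cdot \tau^\beta - \tau(\theta) \cdot \sigma^\beta,
\end{equation}
because every $\xi_x$ and every $\eta_z$ takes the same value on both sides.
So $\sigma,\tau$ form a CL-pair.

Finally let $n = \infty$.
As $\Gc_K^{c,\infty} = \varprojlim_m \Gc_K^{c,m}$, the elements $\sigma,\tau$ form a CL-pair if and only if $[\sigma_m,\tau_m] = 0$ for all finite $m$.
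At each level $m$ the right side of \eqref{eq:commutator} is zero, since $\theta \in K^{\times\ell^m}$.
Hence $[\sigma_m,\tau_m] = 0$ if and only if $\sigma_m,\tau_m$ form a C-pair, and the theorem follows.
\end{proof}

\part{Proofs of Theorems}
\label{part:proofs}

In this part $n$, $N$ and $K$ are as in Theorem \ref{thm:one}.
We make the identifications of \S\ref{sec:detect}.
By Theorem \ref{thm:CL}, we have $\Ibcl = \Ibc$ over $K$ and all its extensions, at all levels $m \leq N$.

\section{Proof of Theorem \ref{thm:one}}

\noindent{\bf Proof of (1):}
If $D = D'_n$ for a CL-group $D'$, then Theorem \ref{thm:groups} provides $v$.
Conversely, suppose that $D \leq D_v^n$ is generated by $D \cap I_v^n$ and one element $f$.
Using Lemma \ref{lem:levels}(1), let $D'$ be generated by the preimage of $D \cap I_v^n$ in $I_v^N$ and a lift of $f$ to $D_v^N$.
Then $D'_n = D$, and $D'$ is a CL-group by Lemma \ref{lem:easy}.

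\smallskip
\noindent{\bf Proof of (2):}
Let $\Pc$ be the set of pairs $((\Ibcl(E'))_n,E'_n)$ with $E' \leq \Gc_K^{a,N}$.
Conditions (a) and (b) say that $(I,D)$ is a maximal member of $\Pc$.
We apply Theorem \ref{thm:maximal}, with $\Ac$ the set of all valuations.
Hypothesis (i) holds with $E' = D_w^N$, by Lemmas \ref{lem:easy} and \ref{lem:levels}(1).
Hypothesis (ii) is Theorem \ref{thm:groups}. \qed

\section{Decomposition Theory and the Proof of Theorem \ref{thm:two}}

\begin{lem}
\label{lem:hilbert}
Let $v$ be a valuation of $K$ with $\Char k(v) \neq \ell$.
\begin{enumerate}
\item For all $m \leq N$, one has $I_v^m = T_v^m$ and $D_v^m = Z_v^m$.
\item Let $D \leq D_v^n$, and let $w$ prolong $v$ to $L = K_D$.
Then $\sigma \mapsto (\sigma_n)_K$ maps $D_w^N$ onto $D$, and $I_w^N$ onto $D \cap I_v^n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $q = \ell^m$ be finite.
The henselization of $(K,v)$ has the same value group and residue field as $K$.
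With Hensel's lemma, this shows that $x \in K^\times$ is a $q$-th power there if and only if $x \in U_v^1K^{\times q}$.
The strict henselization has the same value group and a separably closed residue field, so $x$ is a $q$-th power there if and only if $x \in U_vK^{\times q}$.
The assertion follows by Kummer theory, and for $m = \infty$ by passing to the limit.

(2) The map is restriction from $\Gal(L^{a,N}|L)$ to $\Gal(K^{a,n}|L) = D$.
Restriction in a Galois tower is surjective on decomposition groups and on inertia groups.
For $K^{a,n}|L$ these groups are $D \cap Z_v^n$ and $D \cap T_v^n$.
Now apply (1) to $v$ and to $w$.
\end{proof}

\begin{lem}
\label{lem:tame}
Let $D \leq \Gc_K^{a,n}$ and $D' \leq \Gc_{K_D}^{a,N}$ satisfy $(D'_n)_K = D$, and put $J = ((\Ibcl(D'))_n)_K$.
There is a valuation $u$ of $K$ with $\Char k(u) \neq \ell$ and $D \leq D_u^n$, such that $J \leq I_u^n$ if $D$ is not a CL-group, and $D$ is cyclic at $u$ if $D'$ is a CL-group.
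\end{lem}
\begin{proof}
If $D$ is not a CL-group, then neither is $D'_n$.
Let $w$ be the valuation of $K_D$ which Theorem \ref{thm:groups} attaches to $D'$.
By Kummer theory, $L = K_D$ satisfies the hypothesis of Proposition \ref{prop:descent}.
So $u = (w|_K)^\circ$ satisfies $D \leq D_u^n$ and $(I_w^n)_K \leq I_u^n$, and both conclusions descend from $w$ to $u$.
\end{proof}

We now prove Theorem \ref{thm:two}, using Lemma \ref{lem:hilbert}(1) without further mention.
Part (2) will be deduced from part (3).

\smallskip
\noindent{\bf Proof of (1):}
Given $D'$, the valuation comes from Lemma \ref{lem:tame}.
Given $v$, choose $w$ as in Lemma \ref{lem:hilbert}(2).
Let $D'$ be generated by $I_w^N$ and an element of $D_w^N$ which maps to a generator of $D/(D \cap I_v^n)$.
Then $(D'_n)_K = D$, and $D'$ is a CL-group by Lemma \ref{lem:easy}.

\smallskip
\noindent{\bf Proof of (3):}
If $\Char k(v) \neq \ell$, take $I' = I_w^N$ and $D' = D_w^N$ as in Lemma \ref{lem:hilbert}(2).
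Conversely, suppose that $I'$ and $D'$ exist.
By Proposition \ref{prop:V}(1), $D$ is not a CL-group.
So Lemma \ref{lem:tame} gives $u$ with $\Char k(u) \neq \ell$ and $p(v) \leq p(u)$.
By Proposition \ref{prop:V}(2) we have $v \leq u$, and hence $\ell \in U_u \subset U_v$.

\smallskip
\noindent{\bf Proof of (2):}
The kernel of $\Gc_K^{a,N} \to \Gc_K^{a,n}$ lies in the Frattini subgroup, so no proper subgroup of $\Gc_K^{a,N}$ maps onto $\Gc_K^{a,n}$.
Hence $I = (\Ibcl(\Gc_K^{a,N}))_n$ and $D = \Gc_K^{a,n}$ satisfy (a), (b) and (c) of Theorem \ref{thm:one}(2).
So $(I,D) = p(v)$ for some $v \in \Vc_{K,n}$.
Here $K_D = K$, and (3) shows that $\Char k(v) \neq \ell$.

\smallskip
\noindent{\bf Proof of (4):}
Let $\Pc$ be the set of pairs $(I,D)$ satisfying (a), so that (b) expresses maximality in $\Pc$.
We apply Theorem \ref{thm:maximal}, with $\Ac$ the set of valuations of residue characteristic $\neq \ell$.
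Hypothesis (i) follows from Lemma \ref{lem:hilbert}(2), applied to the full decomposition group, together with Lemma \ref{lem:easy}.
Hypothesis (ii) is Lemma \ref{lem:tame}. \qed

\part{The Main Theorem of C-Pairs}
\label{part:main}

\section{Proof of Theorem \ref{thm:pairs}}
\label{sec:proof}

We first produce a non-trivial valuation from a C-pair which is independent modulo $\ell$.
The theorem will follow by applying this to a residue field.

\subsection{Pairs Independent Modulo $\ell$}

\begin{prop}
\label{prop:core}
Let $F$ be a field and let $R = R_m$ with $m \in \Nbar$.
Let $\Psi : F^\times \to R^2$ be a homomorphism with $\Psi(-1) = 0$ and $\det(\Psi(x),\Psi(1-x)) = 0$ for all $x \neq 0,1$.
If the reduction $\bar\Psi : F^\times \to \F_\ell^2$ is surjective, then $F$ has a non-trivial valuation $v$ with $\Psi(U_v^1) = 0$.
\end{prop}

The proof occupies this subsection.
Taking $x = -t/s$ in the hypothesis gives the collinearity relation
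\begin{equation}
\label{eq:line}
\det\big(\Psi(s+t)-\Psi(s),\ \Psi(t)-\Psi(s)\big) = 0 \qquad (s,\ t,\ s+t \in F^\times).
\end{equation}
Call $x \in F^\times$ {\bf primitive} if $\bar\Psi(x) \neq 0$.
Call $x,y$ {\bf independent} if $\bar\Psi(x),\bar\Psi(y)$ form a basis of $\F_\ell^2$, or equivalently if $\Psi(x),\Psi(y)$ form a basis of $R^2$.
If $x$ is primitive, then $x \neq 1$ and $\Psi(x)$ belongs to a basis.
So there is a unique $\lambda(x) \in R$ with
\[ \Psi(1-x) = \lambda(x) \cdot \Psi(x). \]

\begin{claim}
\label{claim:identities}
For primitive $x$ one has $\lambda(x^{-1}) = 1-\lambda(x)$.
If $x,y$ are independent, and $a = \lambda(x)$, $b = \lambda(y)$, $c = \lambda(xy)$, then:
\begin{enumerate}
\item $c\,(a-1)(b-1) = (c-1)\,ab$;
\item if $b = 0$, then $\Psi(x(1-y)) = \Psi(x)$ and $\lambda(x(1-y)) = \lambda(x)$.
\end{enumerate}
\end{claim}
\begin{proof}
The first assertion follows from $1-x^{-1} = -(1-x)/x$.
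For the others we use coordinates in the basis $\Psi(x),\Psi(y)$.

(1) Apply \eqref{eq:line} to $1-xy = (1-x)+x(1-y)$.
The three points are $(c,c)$, $(a,0)$ and $(1,b)$.
Hence $(c-a)b = c(1-a)$, which is a rearrangement of (1).

(2) Here $\Psi(1-y) = 0$.
Put $d = \lambda(x(1-y))$, and apply \eqref{eq:line} to $1-x(1-y) = (1-x)+xy$.
The three points are $(d,0)$, $(a,0)$ and $(1,1)$.
Hence $d = a$.
\end{proof}

Call a primitive element $x$ {\bf integral} if $\lambda(x)-1$ is a unit of $R$, and in that case put
\[ \varphi(x) = \frac{\lambda(x)}{\lambda(x)-1}. \]
This function has three properties.
\begin{enumerate}
\item[(P1)] If $x$ is primitive, then $x$ or $x^{-1}$ is integral.
If $x$ is integral and $\varphi(x)$ is a unit, then $x^{-1}$ is integral and $\varphi(x^{-1}) = \varphi(x)^{-1}$.
\item[(P2)] If $x$ is integral, then $\varphi(x) \not\equiv 1 \pmod \ell$.
\item[(P3)] If $x,y$ are integral and independent, then $xy$ is integral and $\varphi(xy) = \varphi(x)\varphi(y)$.
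\end{enumerate}
Indeed, (P1) holds because $\lambda(x^{-1})-1 = -\lambda(x)$ and $R$ is local.
Property (P2) holds because $\varphi(x)-1 = (\lambda(x)-1)^{-1}$.
For (P3), Claim \ref{claim:identities}(1) reads $c = (c-1)\varphi(x)\varphi(y)$, and this rules out $c \equiv 1 \pmod \ell$.
Geometrically, (P3) is Menelaus' theorem for the triangle $\Psi(1),\Psi(x),\Psi(xy)$.

\begin{claim}[Key Claim]
\label{claim:key}
If $x,y$ are integral and independent, then $\varphi(x) = 0$ or $\varphi(y) = 0$.
\end{claim}
\begin{proof}
Write $\ord$ for the $\ell$-adic order of a non-zero element of $R$.
Suppose that $x,y$ is a counterexample with $\ord\varphi(x)+\ord\varphi(y)$ minimal.
By (P1) we may assume that $y/x$ is integral, after interchanging $x$ and $y$ if necessary.
Then $\varphi(y) = \varphi(x)\varphi(y/x)$ by (P3).
So $x,y/x$ is another counterexample, and its sum of orders is $\ord\varphi(y)$.
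By minimality, $\varphi(x)$ is a unit.

The element $x^{\ell-1}$ is primitive.
By (P1) we may assume that it is integral, after replacing $x$ by $x^{-1}$ if necessary.
We compute $\varphi(x^{\ell-1}y)$ from (P3) in two ways, multiplying $y$ by $x^{\ell-1}$ at once or by one factor $x$ at a time:
\[ \varphi(x^{\ell-1}) \cdot \varphi(y) = \varphi(x^{\ell-1}y) = \varphi(x)^{\ell-1} \cdot \varphi(y). \]
Modulo $\ell$ we have $\varphi(x)^{\ell-1} \equiv 1$ by Fermat's little theorem, while $\varphi(x^{\ell-1}) \not\equiv 1$ by (P2).
Thus a unit annihilates $\varphi(y)$, a contradiction.
\end{proof}

Let $S$ be the set of primitive $x$ with $\lambda(x) = 0$, that is, with $\Psi(1-x) = 0$.
Since $\lambda(x^{-1}) = 1-\lambda(x)$, the sets $S$ and $S^{-1}$ are disjoint.

\begin{claim}
\label{claim:M}
There are a proper subgroup $H$ of $F^\times$ and a subset $M \subset S$ such that $F^\times \smallsetminus H = M \cup M^{-1}$, and such that $x(1-y) \in M$ and $x/(x-1) \in M$ for all $x,y \in M$.
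\end{claim}
\begin{proof}
Let $P$ be the set of products $xy$ with $x,y$ integral and independent.
By (P3) and the Key Claim, $P \subset S$.

We have $P \cdot (1-S) \subset P$.
Indeed, let $xy \in P$ be as above and let $s \in S$.
Then $s$ is independent of at least one of $x,y$, say of $x$.
By Claim \ref{claim:identities}(2), $x(1-s)$ is integral and independent of $y$, so $x(1-s) \cdot y \in P$.

Of any two independent elements $x,y$, at least one lies in $P \cup P^{-1}$.
Indeed, after inverting we may assume that both are integral, and after interchanging them that $y/x$ is integral.
Then $y = x \cdot (y/x) \in P$.

It follows that $\bar\Psi$ maps all elements outside $P \cup P^{-1}$ into a single one-dimensional subspace of $\F_\ell^2$.
Let $H$ be the preimage of that subspace, and put $M = P \smallsetminus H$.
Then $H$ is proper and $F^\times \smallsetminus H = M \cup M^{-1}$.
As $S$ does not meet $M^{-1}$, we also have $M = S \smallsetminus H$.

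Let $x,y \in M$.
The elements $x(1-y)$ and $x/(x-1)$ have the same image under $\Psi$ as $x$, so they lie outside $H$.
The first is in $P$.
The second is in $S$, because
\begin{equation}
\label{eq:inverse}
1-\frac{x}{x-1} = (1-x)^{-1}.
\end{equation}
Hence both are in $M$.
\end{proof}

The last step is a variant of the construction of valuation rings in \cite{War} and \cite{AEJ}.
The inclusion $M(1-M) \subset M$ plays the role of the preadditivity condition of \cite{AEJ}.

\begin{proof}[Proof of Proposition \ref{prop:core}]
Let $U \subset \ker\Psi$ be the set of finite products of elements of $1-M$.
By Claim \ref{claim:M} and \eqref{eq:inverse}, $U$ is a group and $UM = M$.
For $x \in M$ we get $-x = (1-x) \cdot x/(x-1) \in M$.
So the set $\af$ of finite sums of elements of $M$ is an additive group.
For $u \in U$ and $x,y \in M$ we have
\[ u-x = u \cdot (1-x/u) \in U, \qquad xy = x-x(1-y) \in \af. \]
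Therefore $1+\af \subset U$ and $\af \cdot \af \subset \af$.
In particular $-1 \notin \af$, so $\af$ is a non-zero proper ideal of the ring
\[ \Oc = \{ z \in F \ : \ z\af \subset \af \}. \]

We claim that $z^{-1} \in \af$ for every $z \in F \smallsetminus \Oc$.
If $z \notin H$, then $z^{-1} \in M$, because $M \subset \Oc$.
If $z \in H$, choose $x \in M$ with $zx \notin \af$.
Then $zx$ lies neither in $H$ nor in $M$, so $(zx)^{-1} \in M$ and $z^{-1} = x \cdot (zx)^{-1} \in \af$.

Thus $\Oc$ is a valuation ring of $F$ with maximal ideal $\af \neq 0$, and $\Psi(1+\af) = 0$.
\end{proof}

\subsection{The General Case}

We take a maximal compatible valuation and try to refine it on its residue field.
This device is familiar from the canonical henselian valuation \cite[\S 4.4]{EP}, and a similar use of it appears in \cite{Pst}.

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Put $\omega(x,y) = f(x)g(y)-f(y)g(x) \in R_N$.
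Consider the valuations $v$ of $K$ such that
\begin{equation}
\label{eq:admissible}
f_n,g_n \in D_v(n) \qquad \text{and} \qquad \omega(U_v^1,U_v) = 0.
\end{equation}
The trivial valuation is one of them, and so is the supremum of any chain of them.
By Zorn's lemma there is a maximal one, $v$.
Suppose that $\langle f_n,g_n \rangle$ is not cyclic at $v$.

Changing $(f,g)$ by an element of $\mathrm{GL}_2(R_N)$ preserves $\langle f,g \rangle$ and multiplies $\omega$ by a unit.
By the elementary divisor theorem, we may therefore assume that $(f,g)(U_v)$ spans $\ell^aR_N \times \ell^bR_N$.
Neither $f_n$ nor $g_n$ vanishes on $U_v$, so $a,b < n$.
Put $m = N-a-b$.
Since $N \geq 2n-1$, we have
\[ m \geq 1, \qquad a+m \geq n, \qquad b+m \geq n. \]

Dividing and then reducing modulo $\ell^m$ gives a homomorphism
\[ \Psi = (\ell^{-a}f,\ \ell^{-b}g) : U_v \to R_m^2, \]
which kills $-1$ and whose image spans $R_m^2$.
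Multiplication by $\ell^{a+b}$ embeds $R_m$ in $R_N$, and
\begin{equation}
\label{eq:omega}
\omega(x,y) = \ell^{a+b} \cdot \det(\Psi(x),\Psi(y)) \qquad (x,y \in U_v).
\end{equation}
Because the determinant is non-degenerate, \eqref{eq:admissible} implies $\Psi(U_v^1) = 0$.
So $\Psi$ descends to $k(v)^\times$.
Every element of $k(v) \smallsetminus \{0,1\}$ lifts to some $x$ with $x,1-x \in U_v$, and $\omega(x,1-x) = 0$.
By \eqref{eq:omega}, Proposition \ref{prop:core} applies to $F = k(v)$.

Composing the resulting valuation with $v$, we obtain $w > v$ with $\Psi(U_w^1) = 0$.
Then $\omega(U_w^1,U_w) = 0$ by \eqref{eq:omega}.
On $U_w^1$ the values of $f$ are divisible by $\ell^{a+m}$ and those of $g$ by $\ell^{b+m}$, so $f_n,g_n \in D_w(n)$.
Thus $w$ satisfies \eqref{eq:admissible}, contrary to the maximality of $v$.
\end{proof}

\end{document}
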